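# Decentralized Learning of Normal-Form Correlated Equilibria in Markov Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A *normal-form correlated equilibrium (NFCE)* of a Markov game must withstand players who read their entire recommended policy before play. Anagnostides et al. (2026a) recently gave the first algorithm for this problem that is polynomial in $1/\epsilon$. It is centralized, needs the whole model, and takes time $S(AH/\epsilon)^{O(n)}$ for $n$ players, $S$ states, $A$ actions and horizon $H$. They asked for decentralized model-free algorithms, and for algorithms that handle many players.

We give a decentralized, model-free algorithm that learns an $\epsilon$-NFCE from $(nH/\epsilon)^{O(d)}\operatorname{poly}(S,A)$ episodes, in the same time. Here $d\le n$ is the rank of the reward functions of the players who can affect transitions, and the polynomial has constant degree. The joint action space thus disappears from the bound. We also obtain a fully polynomial approximation scheme for any number of players who form a bounded number of teams, or of whom a bounded number affect transitions. The main ingredient is a strengthening of swap regret that can be minimized by playing a stable approximate Perron eigenvector, combined with a calibrated forecast of only $d+1$ numbers.

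Our equilibria are independent across states. For such equilibria we prove, unconditionally, that an exponent linear in $d$ is necessary. Finally, we show that the reason for this barrier vanishes under correlation across states: *any* choice of NFCEs in the subgames extends to an NFCE of the whole game.

## 1 Introduction

Much of the appeal of correlated equilibrium (Aumann, 1974) lies in how it can be reached. When every player minimizes swap regret, empirical play approaches a correlated equilibrium (Foster and Vohra, 1997; Hart and Mas-Colell, 2000; Blum and Mansour, 2007). Nobody needs a model of the game, and the cost depends on the individual action sets rather than on their product. Multiagent reinforcement learning has carried these features over to Markov games (Song et al., 2022; Jin et al., 2024), but only for notions in which recommendations are disclosed one stage at a time.

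Aumann's definition, applied to the Markov game itself, asks for more. The mediator hands each player a complete policy at the outset, and no player should profit from studying it. The result is called a *normal-form correlated equilibrium (NFCE)*. General swap-regret algorithms need a number of rounds exponential in $1/\epsilon$ to reach it (Dagan et al., 2024; Peng and Rubinstein, 2024). Anagnostides et al. (2026a) achieved a polynomial dependence on $1/\epsilon$ for a fixed number of players. However, their method solves linear programs over joint actions in a known model, and so gives up all the features above. This leads to the question we study.

> *Can players who do not know a Markov game learn an NFCE at a polynomial rate, without a central planner and without paying for the joint action space?*

### 1.1 Our results

Call a player a *controller* if its action affects the transition at some state. Call a set $R$ of players *spanning* if each controller's reward function is a linear combination of the reward functions of $R$, with coefficients in $[-1,1]$. The set of all players is always spanning. If the controllers' reward functions have rank $d$, then a basis of maximum volume among them is a spanning set of size $d$, by Cramer's rule.

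**Main Theorem 1.** *There is a decentralized, model-free algorithm that, given a spanning set of $d\ge1$ players, outputs an $\epsilon$-NFCE with probability at least $1-\delta$. Its running time and number of episodes are*
$$
(nH/\epsilon)^{O(d)}\cdot\operatorname{poly}(S,A)\cdot\log(1/\delta),
$$
*where the degree of the polynomial is an absolute constant.*

Each player observes only the states, its own actions and its own rewards. The players share random bits, and the only messages are average returns announced by the members of $R$.

Taking $R=[n]$ answers the first open question of Anagnostides et al. (2026a). It is an improvement even for a central planner, since it replaces their $A^{O(n)}$ by a fixed polynomial in $A$. Taking $R$ smaller gives a fully polynomial approximation scheme when the number of players is part of the input, for two broad classes:

- games among a bounded number of teams, where teammates share a reward function and everybody may affect transitions;
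- games with arbitrary rewards and a bounded number of controllers.

Our algorithm, like theirs, draws recommendations independently across states. Within this class, the form of our bound cannot be improved.

**Main Theorem 2.** *For each fixed odd $n\ge5$, learning a state-independent $\epsilon$-NFCE requires $\Omega(\epsilon^{-(n-3)/8})$ episodes in games with $H=2$, $S=n$ and $A=O(\epsilon^{-1/4})$. This holds even for centralized learners with unlimited computation.*

Both this bound and the PPAD-hardness results of Anagnostides et al. (2026a) use the first stage to force a special equilibrium in the second. Without independence, no such forcing is possible.

**Main Theorem 3.** *Choose an arbitrary NFCE in the subgame at each second-stage state. The whole game has an NFCE whose continuation, after every first-stage outcome of positive probability, is the chosen one.*

We do not settle the complexity of NFCE when $d$ is unbounded and correlation across states is allowed. Main Theorem 3 shows that a hardness proof would need a different mechanism.

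### 1.2 Technical overview

**Why swap regret is not enough.** Anagnostides et al. (2026a) showed that backward induction yields an NFCE if each stage uses a *constant-expectation* correlated equilibrium, in which the payoff from obeying does not depend on the recommendation. A single learner cannot enforce this property. Suppose one action is dominant in a period of high payoffs, and another is dominant in a period of low payoffs. Any play with low swap regret then makes the action reveal the payoff.

**A condition that one player can enforce.** We split constant expectation into two requirements. Let $v^t$ be a player's expected payoff in round $t$.

1. Conditional on each recommendation, obeying earns about the conditional mean of $v^t$, and no action earns more.
2. The number $v^t$ hardly varies with $t$.

The first requirement can be met against an adversary. Where a swap-regret minimizer plays a stationary distribution, our learner plays a left Perron eigenvector of a matrix that can also create and destroy mass.

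**Calibrating the payoffs.** For the second requirement, the players keep separate learners for each cell of a grid of payoff vectors. A public forecast selects which learners to use, and their play determines the true payoffs. By Brouwer's theorem some forecast is correct. The rounds assigned to a single cell therefore have nearly equal payoffs. This adapts the deterministic calibration of Kakade and Foster (2008), with the difference that we forecast a few payoffs instead of the players' strategies.

**Stability.** The correct forecast is found by a grid search, whose cost is a Lipschitz constant raised to the power $O(d)$. Exact Perron vectors are too sensitive for this purpose, and would bring back a factor $A^{O(d)}$. We construct an approximate eigenvector whose sensitivity is only logarithmic in $A$ (Lemma 4.1). This keeps both $A$ and $S$ out of the exponential term.

## 2 Further related work

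**Learning in Markov games.** Song et al. (2022) and Jin et al. (2024) learn correlated equilibria with stagewise recommendations, without dependence on the joint action space. Daskalakis et al. (2023) learn Markov coarse correlated equilibria by combining backward induction with a growing set of exploration policies. Our exploration follows their approach and the optimism of R-max (Brafman and Tennenholtz, 2002). Foster et al. (2023) proved hardness for sparse mixtures of product policies. Our output is a product, over states, of such mixtures, so their result does not apply.

**Correlated equilibria with many strategies.** Against an adversary, polynomial rates for swap regret are impossible in extensive-form games (Daskalakis et al., 2024). Recent hardness results for computing correlated equilibria cover concave games and polytope games (Anagnostides et al., 2026b,c), and extensive-form games under a bound on the support (Cheval et al., 2026). Constant expectation goes back to Sorin (1998) and Heller (2012).

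**Approachability and calibration.** Our learner follows the reduction from approachability (Blackwell, 1956) to online linear optimization (Abernethy et al., 2011). What is new in it is the target set and the stable response.

## 3 Preliminaries

### 3.1 Markov games

There are $n$ players and $H$ stages. Different stages have disjoint state sets, with $S$ states in total. Each player has at most $A$ actions at each state. At state $s$, the joint action $\mathbf a$ gives player $i$ the reward $r_i(s,\mathbf a)\in[0,1/H]$, and the next state is drawn from $\mathbb P(\cdot\mid s,\mathbf a)$. A pure policy maps histories of states and joint actions to actions. We write $u_i(\pi)$ for the expected total reward under the policy profile $\pi$. Throughout, $\epsilon,\delta\le1/2$.

**Definition 3.1.** A distribution $\rho$ over pure policy profiles is an *$\epsilon$-NFCE* if, for every player $i$ and every map $\chi$ from its policies to its policies,
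$$
\mathbb E_{\pi\sim\rho}\,[u_i(\chi(\pi_i),\pi_{-i})-u_i(\pi)]\le\epsilon .
$$
It is *state-independent* if it draws a joint action from some $\mu_s$ independently at each state $s$, and recommends the resulting Markov policies.

This is the standard, ex-ante notion of approximation. The algorithm of Anagnostides et al. (2026a) also bounds the gain after every individual recommendation, which we do not claim.

### 3.2 The learning protocol

The players know $n,S,A,H$ and a spanning set $R$, and they share random bits. They repeatedly play episodes from the initial distribution. Player $i$ sees the states, its own actions and its own rewards. Between episodes, the members of $R$ may announce averages of their own returns.

Each learned $\mu_s$ is a mixture of product distributions, of which each player stores its own factors. As usual for learning dynamics, the equilibrium is implemented by a mediator who draws the mixture index and keeps it hidden. Running time counts arithmetic operations.

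## 4 Learning constant-expectation correlated equilibria

Consider a one-shot game with payoffs $g_i(\mathbf a)\in[0,1]$, together with a vector of *statistics* $\varphi(\mathbf a)\in[0,1]^D$. Both extend multilinearly to product distributions. Whenever $\mathbf a$ is played, player $i$ sees an unbiased $[0,1]$-valued sample of $g_i(\mathbf a)$. Likewise, some player sees such a sample of each coordinate of $\varphi(\mathbf a)$. Samples from different plays are independent.

A player is *tracked* if its payoff is a linear combination of the statistics with coefficients in $[-1,1]$. For a distribution $\mu$ over joint actions, put
$$
G_i(a'\mid a)=\mathbb E_\mu[g_i(a',\mathbf a_{-i})\mid a_i=a].
$$

**Definition 4.0.** The distribution $\mu$ is *$(\gamma,\xi)$-flat* for a set $C$ of players if there are functions $e_i\ge0$ with $\mathbb E_\mu[e_i(a_i)]\le\xi$ such that, for every supported $a$ and every $a'$,
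$$
G_i(a'\mid a)-G_i(a\mid a)\le\gamma+e_i(a)\quad\text{for all } i, \tag{1}
$$
$$
\bigl|G_i(a\mid a)-\mathbb E_\mu[g_i]\bigr|\le\gamma+e_i(a)\quad\text{for } i\in C. \tag{2}
$$

For $C=[n]$ and $\gamma=\xi=0$, this is a constant-expectation correlated equilibrium. We separate the two errors because $1/\gamma$ will be raised to the power $O(D)$, while $1/\xi$ will enter only polynomially.

### 4.1 A stable response

Fix one player, and parameters $\eta,\zeta\in(0,1)$. For a mixed action $x$ and a payoff vector $g$ with entries in $[0,1]$, define the *violation vector* $c(x,g)$. It has one coordinate per action and one per ordered pair of actions:
$$
c_a=x(a)\bigl(\langle x,g\rangle-g(a)-\eta\bigr),\qquad
c_{a,a'}=x(a)\bigl(g(a')-\langle x,g\rangle-\eta\bigr).
$$
Let $\Theta$ be the set of weight vectors with the same coordinates and with entries in $[\zeta,1]$. Put
$$
m=\Bigl\lceil\frac{12}{\eta}\log\frac{12A}{\eta\zeta}\Bigr\rceil .
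$$

**Lemma 4.1 (Stable response).** *There is an efficiently computable map $X$ from $\Theta$ to mixed actions such that:*

1. *$\langle\theta,c(X(\theta),g)\rangle\le0$ for every $\theta\in\Theta$ and every $g$;*
2. *$\|X(\theta)-X(\theta')\|_1\le8m\,\|\log\theta-\log\theta'\|_\infty$ for all $\theta,\theta'\in\Theta$.*

### 4.2 The dynamics

Assume that $1/\eta$ is an integer. The *cells* are the points of $Z=\{0,\eta,\dots,1\}^D$. Set
$$
\zeta=\frac{\xi}{14A|Z|},\qquad \tau=\frac1\eta\log\frac{|Z|}{\zeta},\qquad T=\Bigl\lceil\frac{A|Z|}{\zeta^2}\Bigr\rceil .
$$
A forecast $v\in[0,1]^D$ is divided among the cells by the weights
$$
\omega_z(v)=\frac{e^{-\tau\|v-z\|_\infty}}{\sum_{z'\in Z}e^{-\tau\|v-z'\|_\infty}} .
$$
Let $V$ be a regular grid that contains a point within sup-distance $\eta/(1+16nm\tau)$ of every point of $[0,1]^D$.

**Algorithm 1 (Stage dynamics).** Player $i$ keeps a vector $\theta_{i,z}\in\Theta$ for each cell $z$, initialized arbitrarily. Its response to a forecast $v$ is
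$$
x_i(v)=X\Bigl(\sum_{z}\omega_z(v)\,\theta_{i,z}\Bigr).
$$
In each round $t=1,\dots,T$:

1. For each $v\in V$, the players play $x(v)$ often enough to estimate $\varphi(x(v))$ within $\eta$ in each coordinate. The estimates are announced.
2. Let $v^t$ be the first grid point within sup-distance $2\eta$ of its estimate, and let $x^t=x(v^t)$.
3. Each player $i$ in turn tries all its actions against $x^t_{-i}$. It obtains an estimate $\hat g_i^t$, with entries in $[0,1]$, that is within $\zeta$ of $g_i^t=g_i(\cdot,x_{-i}^t)$ in each coordinate.
4. Each player adds $\frac\zeta2\,\omega_z(v^t)\,c(x_i^t,\hat g_i^t)$ to each $\theta_{i,z}$, and projects the result onto $\Theta$.

At the end, let $z^*$ maximize $\sum_t\omega_z(v^t)$. Output $\mu=\sum_tp_t\bigotimes_ix_i^t$, where $p_t$ is proportional to $\omega_{z^*}(v^t)$.

**Lemma 4.2.** *If the estimates in Step 1 have the stated accuracy, then $v^t$ exists and $\|\varphi(x^t)-v^t\|_\infty\le3\eta$.*

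**Proposition 4.3.** *With probability at least $1-\delta$, the output of Algorithm 1 is $(11D\eta,\xi)$-flat for the tracked players. The number of plays and the running time are at most*
$$
(nD/\eta)^{O(D)}\operatorname{poly}(A,1/\xi)\log(1/\delta).
$$

## 5 Learning NFCE in Markov games

### 5.1 The optimistic game

For a set $K$ of *known* states, let $\mathcal M_K$ be the following modification of the game. As soon as play enters a state outside $K$, the game ends and every player receives a bonus of $1$. Total payoffs in $\mathcal M_K$ lie in $[0,2]$.

Given distributions $(\mu_s)_{s\in K}$, define values backward. Let $J_i=0$ after the last stage, and $J_i(s)=1$ for $s\notin K$. For $s\in K$, let
$$
Q_i(s,\mathbf a)=r_i(s,\mathbf a)+\sum_{s'}\mathbb P(s'\mid s,\mathbf a)J_i(s'),\qquad
J_i(s)=\mathbb E_{\mu_s}[Q_i(s,\mathbf a)] .
$$
The next lemma adapts the backward induction of Anagnostides et al. (2026a). It allows rare bad recommendations, and it requires constant expectation only of the controllers.

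**Lemma 5.1.** *Suppose that for every $s\in K$, the distribution $\mu_s$ is $(\gamma,\xi)$-flat for the controllers in the one-shot game with payoffs $Q_i(s,\cdot)/2$. Then the resulting state-independent distribution is a $6(H\gamma+S\xi)$-NFCE of $\mathcal M_K$.*

### 5.2 Main result

Let $D=d+1$, $\eta=1/\lceil264DH/\epsilon\rceil$ and $\xi=\epsilon/(24S)$. At a known state $s$ we use $D$ statistics. Each is an expectation when $\mathbf a$ is played at $s$ and the distributions of later stages are followed afterward:

- for $j\in R$, the statistic $\varphi_j(\mathbf a)$ is the reward of player $j$ from $s$ until play leaves $K$ or ends, without the bonus;
- the statistic $\varphi_0(\mathbf a)$ is the probability that play leaves $K$.

If controller $i$ has reward $r_i=\sum_{j\in R}\kappa_{ij}r_j$, then $Q_i(s,\cdot)=\varphi_0+\sum_{j\in R}\kappa_{ij}\varphi_j$. Hence every controller is tracked.

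**Algorithm 2 (Learning an NFCE).** Start with $K=\emptyset$. Each state added to $K$ receives a *roll-in* policy. Repeat the following phase.

1. Process the states $s\in K$ from the last stage to the first. Compute $\mu_s$ by Algorithm 1, with payoffs $Q_i(s,\cdot)/2$ and the statistics above. To obtain one play, run the roll-in policy of $s$ until an episode reaches $s$, take the required joint action, and continue with the distributions already computed in this phase.
2. Let $\rho$ be the resulting state-independent distribution, with fixed actions outside $K$. By playing $\rho$, estimate within $\epsilon/(8S)$, for each $s\notin K$, the probability that $s$ is the first unknown state visited.
3. If some estimate is at least $\epsilon/(4S)$, add the first such state to $K$, with $\rho$ as its roll-in policy. Otherwise output $\rho$.

Mixtures are played by drawing their indices from the shared bits. Steps 2 and 3, and the statistic $\varphi_0$, use only the states, which everyone sees.

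**Theorem 5.2.** *With probability at least $1-\delta$, Algorithm 2 outputs an $\epsilon$-NFCE within the bounds of Main Theorem 1.*

*Proof.* There are at most $S+1$ phases, each with at most $S$ calls to Algorithm 1. Give each call and each estimate a failure probability $\delta/\operatorname{poly}(S)$, and suppose that none fails.

Every roll-in policy reaches its state with probability at least $\epsilon/(8S)$. By the Markov property, the returns observed from that state are independent unbiased samples of the required payoffs and statistics. By a Chernoff bound, the number of episodes in Step 1 is $O(S/\epsilon)$ times the number of plays, except with probability $\delta/2$. Step 2 needs $\operatorname{poly}(S/\epsilon)\log(1/\delta)$ episodes. Since $D\le n+1$, Proposition 4.3 gives the claimed bounds on episodes and time.

Now consider the last phase. By Proposition 4.3 and Lemma 5.1, no player can gain more than
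$$
6(11DH\eta+S\xi)\le\epsilon/2
$$
by deviating from $\rho$ in $\mathcal M_K$. The bonus is at least the reward that remains in the original game. So every deviation earns at least as much in $\mathcal M_K$ as in the original game. Obedience earns more in $\mathcal M_K$ by at most the probability that $\rho$ leaves $K$. By the stopping rule, this probability is at most $S\cdot3\epsilon/(8S)\le\epsilon/2$. Hence $\rho$ is an $\epsilon$-NFCE. ∎

## 6 The role of independence across states

### 6.1 A lower bound on the number of episodes

We combine two known results. A function $F:[N]^k\to\{0,\pm e_1,\dots,\pm e_k\}$ is a *discrete Brouwer function* if $y+F(y)\in[N]^k$ for every $y$, and no two points at sup-distance one have opposite nonzero values. Every such function has a zero.

**Theorem 6.1 (Chen and Teng, 2007).** *For fixed $k\ge2$, a randomized algorithm that finds a zero of a discrete Brouwer function with probability $2/3$ needs $\Omega(N^{k-1})$ queries.*

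**Theorem 6.2 (Anagnostides et al., 2026a, Section 6.3).** *Let $\mathcal G$ be an $\ell$-player game with payoffs in $[0,1]$, and let $\epsilon\le1/(16\ell)$. There is a two-stage Markov game with $\ell+1$ players and $\ell+1$ states that has the following property. In every state-independent $\epsilon$-NFCE, the second-stage distribution $\mu$ is a $16\epsilon$-correlated equilibrium of $\mathcal G$, and there are numbers $v_i$ with*
$$
\mathbb E_\mu\bigl|G_i(a_i\mid a_i)-v_i\bigr|\le16\ell\epsilon .
$$

In their construction, an episode evaluates $\mathcal G$ at no more than one joint action. We choose $\mathcal G$ so that constant expectation concentrates play near a fixed point. This gives Main Theorem 2, in the following form.

**Theorem 6.3.** *Fix $k\ge2$ and let $n=2k+1$. Any algorithm that outputs a state-independent $\epsilon$-NFCE with probability $9/10$ needs $\Omega(\epsilon^{-(k-1)/4})$ episodes on some $n$-player game with $H=2$, $S=n$ and $A=O(\epsilon^{-1/4})$.*

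### 6.2 Correlation across states

Main Theorem 3 states that Theorem 6.2 has no analogue for general NFCEs.

**Theorem 6.4.** *For each second-stage state $s'$, let $\rho^{s'}$ be an exact NFCE of the subgame starting at $s'$. The whole game has an exact NFCE under which, conditional on any first-stage history that has positive probability and ends at $s'$, the continuation policies have law $\rho^{s'}$.*

The mediator draws a separate continuation for each first-stage joint action. It then selects a joint action with a weight that depends only on the continuations of the *other* joint actions. The continuation that is actually played is therefore not distorted by the selection.

## 7 Conclusion

Normal-form correlated equilibria of Markov games can be learned without a model, without a central planner, and without exploring joint actions one by one. The exponent of the cost is governed by the rank of the controllers' rewards, and for state-independent equilibria this dependence is necessary.

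The main question left open is whether correlation across states gives a polynomial algorithm for unbounded $d$. Theorem 6.4 is suggestive, but its proof solves a linear program of exponential size. It would also be interesting to remove the announcements of returns, and to find the best polynomial in $S$ and $A$, which we have not tried to optimize.

## A Omitted proofs

### A.1 Proofs from Section 4

**Proof of Lemma 4.1.** Vectors are row vectors, and $\mathbf 1$ is the all-ones vector. Let $\alpha$ be the diagonal matrix with entries $\theta_a$, and let $\beta$ be the matrix with entries $\theta_{a,a'}$. For a mixed action $x$, put $W=\|x\alpha\|_1+\|x\beta\|_1$. Note that $W\ge\zeta$.

The vector $g-\langle x,g\rangle\mathbf 1$ is orthogonal to $x$ and has entries in $[-1,1]$. So, for every real $\lambda$,
$$
\langle\theta,c(x,g)\rangle=\bigl\langle x\beta-x\alpha-\lambda x,\;g-\langle x,g\rangle\mathbf 1\bigr\rangle-\eta W .
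$$
For the first claim it therefore suffices to find $x$ and $\lambda$ with
$$
\varrho:=\|x\beta-x\alpha-\lambda x\|_1\le\eta W. \tag{3}
$$

*Construction.* Let $\lambda^+$ and $\lambda^-$ be the positive and negative parts of $\lambda$. Put $\sigma=\eta/12$ and $w_k=e^{-\sigma|k-m|}$. By the choice of $m$, we have $w_0=w_{2m}\le\sigma\zeta/A$. Define
$$
B=\beta+\lambda^-I,\qquad L=\alpha+\lambda^+I,\qquad U=BL^{-1},\qquad
y_\theta(\lambda)=\sum_{k=0}^{2m}w_k\,\mathbf 1U^k .
$$
Every entry of $U$ is positive, continuous and nonincreasing in $\lambda$, and the diagonal entries are strictly decreasing. Thus every entry of $y_\theta(\lambda)$ is continuous and strictly decreasing. Its total mass tends to infinity as $\lambda\to-\infty$, and to at most $Aw_0<1$ as $\lambda\to\infty$. So exactly one $\lambda$ gives mass one. For this $\lambda$, let $X(\theta)=x=y_\theta(\lambda)$.

*The residual.* Shifting the sum gives
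$$
xU-x=\sum_{k=1}^{2m}(w_{k-1}-w_k)\mathbf 1U^k+w_{2m}\mathbf 1U^{2m+1}-w_0\mathbf 1 .
$$
Multiply on the right by $L$. The left side becomes $x\beta-x\alpha-\lambda x$. Since $|w_{k-1}-w_k|\le2\sigma w_k$, we obtain
$$
\varrho\le2\sigma\|xL\|_1+w_0\bigl(\|\mathbf 1U^{2m}B\|_1+\|\mathbf 1L\|_1\bigr).
$$
The first term is at most $2\sigma(W+|\lambda|)$.

For the second, note that $w_m=1$ and $x$ has mass one, so the entries of $U^m$ sum to at most one. The same then holds for its square $U^{2m}$. Hence $\|\mathbf 1U^{2m}B\|_1\le A+\lambda^-$. Also $\|\mathbf 1L\|_1\le A(1+\lambda^+)$. The second term is therefore at most
$$
2Aw_0(1+|\lambda|)\le2\sigma\zeta(1+|\lambda|)\le2\sigma(W+|\lambda|).
$$
By the triangle inequality, $|\lambda|\le W+\varrho$. Altogether $\varrho\le4\sigma(2W+\varrho)$, which implies (3) because $\sigma=\eta/12$ and $\eta\le1$.

*Stability.* Let $\Delta=\|\log\theta-\log\theta'\|_\infty$, and let $\lambda,\lambda'$ be the two normalizing values. With $\lambda$ held fixed, replacing $\theta$ by $\theta'$ changes each entry of $U$ by a factor between $e^{-2\Delta}$ and $e^{2\Delta}$. Hence
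$$
\|y_{\theta'}(\lambda)-y_\theta(\lambda)\|_1\le e^{4m\Delta}-1 .
$$
Moving from $\lambda$ to $\lambda'$ changes all entries of $y_{\theta'}$ in the same direction. Hence
$$
\|y_{\theta'}(\lambda')-y_{\theta'}(\lambda)\|_1=\bigl|1-\|y_{\theta'}(\lambda)\|_1\bigr|\le e^{4m\Delta}-1 .
$$
So $\|X(\theta)-X(\theta')\|_1\le2(e^{4m\Delta}-1)$. Apply this along finer and finer subdivisions of the segment from $\log\theta$ to $\log\theta'$. In the limit we obtain the bound $8m\Delta$.

*Computation.* Evaluating $y_\theta(\lambda)$ takes $O(mA^2)$ operations. The normalizing value satisfies $|\lambda|\le2W\le2(A+1)$, and the logarithm of each entry of $y_\theta$ is $(2m/\zeta)$-Lipschitz in $\lambda$. Bisection therefore computes $X(\theta)$ to any accuracy in logarithmically many steps. An $\ell_1$ error that is a small multiple of $\eta\zeta/n$ affects only the constants below, so we treat $X$ as exact. ∎

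**Proof of Lemma 4.2.** If $\|v-v'\|_\infty\le h$, then each $\omega_z(v)/\omega_z(v')$ lies between $e^{-2\tau h}$ and $e^{2\tau h}$. The same holds for each coordinate of $\sum_z\omega_z(v)\theta_{i,z}$. Lemma 4.1 gives $\|x_i(v)-x_i(v')\|_1\le16m\tau h$.

The map $v\mapsto\varphi(x(v))$ thus sends $[0,1]^D$ to itself and is $16nm\tau$-Lipschitz in the sup norm. By Brouwer's theorem it has a fixed point. The nearest point $v\in V$ satisfies $\|\varphi(x(v))-v\|_\infty\le\eta$, so it passes the test in Step 2. Any point that passes the test is within $3\eta$ of its true image. ∎

**Proof of Proposition 4.3.** By Hoeffding's inequality and a union bound, all estimates have the stated accuracy with probability $1-\delta$. Each uses $O(\eta^{-2})$ or $O(\zeta^{-2})$ plays, times a logarithmic factor. Assume this event, and fix a player $i$.

*Violations are small.* Step 4 is projected online gradient ascent on $\Theta^Z$ with step size $\zeta/2$. The squared diameter of $\Theta^Z$ is at most $2A^2|Z|$. Every violation vector satisfies $\|c\|_2^2\le8A$ and $\|c\|_1\le4A$. The standard bound (Zinkevich, 2003) gives regret at most
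$$
2A^2|Z|/\zeta+2A\zeta T\le4A\zeta T .
$$
The learner's gain in round $t$ is $\bigl\langle\sum_z\omega_z(v^t)\theta_{i,z},\,c(x_i^t,\hat g_i^t)\bigr\rangle$, which is nonpositive by Lemma 4.1.

Let $\hat C_z=\sum_t\omega_z(v^t)\,c(x_i^t,\hat g_i^t)$. Compare with the point of $\Theta^Z$ that equals $1$ on the positive coordinates of the vectors $\hat C_z$, and $\zeta$ elsewhere. Since $\sum_z\|\hat C_z\|_1\le4AT$, this gives
$$
\sum_z\|\hat C_z^+\|_1\le8A\zeta T .
$$
Replacing $\hat g_i^t$ by $g_i^t$ changes each violation vector by at most $4A\zeta$ in $\ell_1$. The cell $z^*$ has total weight at least $T/|Z|$. So $\bar c=\sum_tp_t\,c(x_i^t,g_i^t)$ satisfies
$$
\|\bar c^{\,+}\|_1\le12A|Z|\zeta. \tag{4}
$$

*Payoffs are nearly constant.* Call round $t$ *far* if $\|v^t-z^*\|_\infty>2\eta$. Some cell is always within $\eta$ of $v^t$, so a far round has $\omega_{z^*}(v^t)\le e^{-\tau\eta}=\zeta/|Z|$. Far rounds therefore have total probability at most $\zeta$ under $p$.

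In every other round, $\|\varphi(x^t)-z^*\|_\infty\le5\eta$ by Lemma 4.2. If $i$ is tracked, its payoffs $g_i(x^t)$ in any two such rounds differ by at most $10D\eta$.

*Flatness.* Draw $t$ from $p$ and then $\mathbf a$ from $x^t$, so that $\mathbf a$ has law $\mu$. For a supported action $a$, let $\mu_i(a)$ be its probability, and put $M(a)=\mathbb E[g_i(x^t)\mid a_i=a]$. Then
$$
\bar c_a=\mu_i(a)\bigl(M(a)-G_i(a\mid a)-\eta\bigr),\qquad
\bar c_{a,a'}=\mu_i(a)\bigl(G_i(a'\mid a)-M(a)-\eta\bigr).
$$
Define
$$
f(a)=\frac{\bar c_a^{\,+}+\sum_{a'}\bar c_{a,a'}^{\,+}}{\mu_i(a)},\qquad
e_i(a)=f(a)+\Pr[t\text{ is far}\mid a_i=a]+\zeta .
$$
By (4), $\mathbb E[e_i(a_i)]\le14A|Z|\zeta=\xi$. The two identities for $\bar c$ give
$$
G_i(a'\mid a)-G_i(a\mid a)\le2\eta+f(a),\qquad |G_i(a\mid a)-M(a)|\le\eta+f(a).
$$
The first inequality proves (1). For a tracked player, compare a round drawn conditionally on $a_i=a$ with an independent round drawn from $p$. This gives
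$$
|M(a)-\mathbb E_\mu[g_i]|\le10D\eta+\Pr[t\text{ is far}\mid a_i=a]+\zeta .
$$
Together with the second inequality, this proves (2) with $\gamma=11D\eta$.

*Cost.* The quantities $|Z|$, $1/\zeta$ and $T$ are at most $(1/\eta)^{O(D)}\operatorname{poly}(A,1/\xi)$. Both $m$ and $\tau$ are $O\bigl(\eta^{-1}(D\log(2/\eta)+\log(2A/\xi))\bigr)$. Hence
$$
|V|\le\bigl(nD\log(2A/\xi)/\eta\bigr)^{O(D)} .
$$
For $y\ge1$ and an integer $j$, we have $(\log y)^j\le j!\,y$. So $|V|\le(nD/\eta)^{O(D)}\cdot A/\xi$. The number of plays and the running time are fixed polynomials in these quantities, $n$ and $A$, times $\log(1/\delta)$. ∎

### A.2 Proof from Section 5

**Proof of Lemma 5.1.** Fix a player $i$ and condition on its recommendation $\pi_i$. Because the draws at different states are independent, the opponents' actions remain independent across states. At $s$ they have law $\mu_s(\cdot\mid\pi_i(s))$. Each state is visited at most once, so this is also their law given any history that reaches $s$.

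Let $q_s(a')$ be the expectation of $Q_i(s,a',\cdot)$ under this law. Let $b_s=2\gamma+2e_{i,s}(\pi_i(s))$, where $e_{i,s}$ is the error function of $\mu_s$. By telescoping, any history-dependent policy of player $i$ has conditional payoff
$$
\mathbb E[J_i(s_1)]+\mathbb E\sum_t\bigl(q_{s_t}(a_{i,t})-J_i(s_t)\bigr) \tag{5}
$$
in $\mathcal M_K$. The sum runs over the stages before play leaves $K$.

Suppose that $i$ is a controller. By (1) and (2), each summand in (5) is at most $2b_{s_t}$. Under obedience it is at least $-b_{s_t}$.

Suppose that $i$ is not a controller. Then the law of the state sequence does not depend on its policy. By (1), a deviation raises each summand by at most $b_{s_t}$.

Along every trajectory,
$$
\sum_tb_{s_t}\le2H\gamma+2\sum_{s\in K}e_{i,s}(\pi_i(s)).
$$
In both cases, the conditional gain from deviating is at most three times the right side. Averaging over $\pi_i$ gives $6(H\gamma+S\xi)$. ∎

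### A.3 Proofs from Section 6

**Proof of Theorem 6.3.** All constants in this proof may depend on $k$. Let $1/h=\lfloor\epsilon^{-1/4}\rfloor$, so that $\epsilon\le h^4$. Let $N=\lfloor c/h\rfloor$ for a small constant $c$, and let $F$ be a discrete Brouwer function on $[N]^k$.

Rescale the grid to $[0,1]^k$, let $\tilde F$ be the multilinear interpolation of $F$, and put
$$
f(y)=y+\tilde F(y)/(N-1).
$$
Then $f$ maps the cube to itself, is $O(1)$-Lipschitz, and can be evaluated with $2^k$ queries. The values of $F$ on one grid cell never cancel. So $\|f(y)-y\|_1=1/(N-1)$ unless the cell of $y$ has a zero of $F$ among its vertices.

We use an imitation game, as in Babichenko (2016), with one added term. Define $\psi(x,y)=(f(y),x)$ on $[0,1]^{2k}$. Its $i$th coordinate does not depend on the $i$th input. The game $\mathcal G$ has $2k$ players. Each picks a multiple of $h$ in $[0,1]$ and receives
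$$
g_i(\mathbf a)=\tfrac12\,\psi_i(\mathbf a)+\tfrac h2\bigl(1-(a_i-\psi_i(\mathbf a))^2\bigr).
$$
Run the learner on the Markov game of Theorem 6.2. Each episode costs $O(1)$ queries to $F$. Suppose that the learner succeeds, let $\mu$ be its second-stage distribution, and put $M_i(a_i)=\mathbb E_\mu[\psi_i\mid a_i]$.

If $|a_i-M_i(a_i)|>2h$, then switching to the action nearest $M_i(a_i)$ gains at least $\frac32h^3$. Since $\mu$ is a $16h^4$-correlated equilibrium, this event has probability $O(h)$.

Moreover, $|2G_i(a_i\mid a_i)-M_i(a_i)|\le h$. By Theorem 6.2 and Markov's inequality, $|M_i(a_i)-2v_i|\le3h$ except with probability $O(h)$.

So with probability $1-O(h)$, a sample $\mathbf a\sim\mu$ is within $5h$ of the fixed vector $2v$ in every coordinate. For such a sample,
$$
\|\mathbf a-\mathbb E_\mu\mathbf a\|_\infty=O(h),\qquad \|\psi(\mathbf a)-\mathbb E_\mu\psi\|_\infty=O(h).
$$
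Also $|\mathbb E_\mu[a_i-\psi_i]|=|\mathbb E_\mu[a_i-M_i(a_i)]|=O(h)$ for each $i$. Hence $\|\psi(\mathbf a)-\mathbf a\|_\infty=O(h)$.

Writing $\mathbf a=(x,y)$, we get $\|f(y)-y\|_1=O(h)$. For small $c$ this is less than $1/(N-1)$, and $2^k$ further queries find a zero of $F$. By Theorem 6.1, the learner used $\Omega(N^{k-1})=\Omega(\epsilon^{-(k-1)/4})$ episodes. ∎

**Proof of Theorem 6.4.** Policies may depend on the initial state, so different initial states can be treated independently. Fix one.

*A family of distributions.* For each first-stage joint action $\mathbf a$ and each $s'$, draw a continuation profile $b^{\mathbf a,s'}\sim\rho^{s'}$, all independently. Call this law the *prior*. Write $b^{\mathbf a}=(b^{\mathbf a,s'})_{s'}$. Let $b_i$ be the collection of all components of player $i$, and let $b_i[a]$ be its part indexed by joint actions in which $i$ plays $a$.

Call positive weights $w_i(a,b_i)$ *admissible* if $w_i(a,b_i)$ does not depend on $b_i[a]$. They define a distribution
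$$
P_w(\mathbf a,b)\;\propto\;\operatorname{prior}(b)\prod_iw_i(a_i,b_i),
$$
which has two properties.

1. Given $\mathbf a$, the component $b^{\mathbf a}$ has its prior law. Indeed, none of the weights depends on it.
2. Let $\mathbf a'=(a_i',\mathbf a_{-i})$. Given $\mathbf a$ and $b_i$, the component $b_{-i}^{\mathbf a'}$ has its prior conditional law given $b_i^{\mathbf a'}$. Indeed, for $j\ne i$ we have $a_j'=a_j$, so $w_j(a_j,b_j)$ does not depend on it.

Both properties are linear equations in $P_w$. They therefore hold throughout the closed convex hull $\mathcal P$ of these distributions.

Given $P\in\mathcal P$, the mediator draws $(\mathbf a,b)\sim P$. It recommends that player $i$ play $a_i$ and continue according to $b_i[a_i]$, with fixed actions after any other first move of its own. Property 1 gives the required continuation law. It remains to choose $P$ so that this is an NFCE.

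*Reduction to first-stage deviations.* Let $u_i(\mathbf a;b)$ be the payoff when $\mathbf a$ is played and $b^{\mathbf a}$ is followed. Suppose that player $i$ draws its first action $a_i'$ from a distribution $q_i(\cdot\mid a_i,b_i[a_i])$. Even if it were afterward shown all of $b_i$, following $b_i^{\mathbf a',s'}$ would be optimal. This follows from Property 2, because $\rho^{s'}$ is an NFCE. So its gain is at most
$$
\Gamma_i(P,q_i)=\mathbb E\bigl[u_i(a_i',\mathbf a_{-i};b)-u_i(\mathbf a;b)\bigr].
$$

*Duality.* We follow the minimax argument of Hart and Schmeidler (1989). Fix deviations $q_i$ with full support. For each $b_i$, the deviation $q_i$ is a positive Markov chain on the actions of player $i$, whose row $a$ depends only on $b_i[a]$.

Let $w_i(a,b_i)$ be the sum, over spanning trees directed toward $a$, of the product of the transition probabilities on the edges. By the Markov chain tree theorem (Anantharam and Tsoucas, 1989), $w_i(\cdot,b_i)$ is a positive invariant measure of the chain. A tree directed toward $a$ has no edge leaving $a$, so these weights are admissible. By invariance, for every $b$ and $\mathbf a_{-i}$,
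$$
\sum_{a,a'}w_i(a,b_i)\,q_i(a'\mid a,b_i[a])\,\bigl(u_i(a',\mathbf a_{-i};b)-u_i(a,\mathbf a_{-i};b)\bigr)=0 .
$$
Hence $\Gamma_i(P_w,q_i)=0$ for every $i$.

By continuity, $\min_{P\in\mathcal P}\sum_i\Gamma_i(P,q_i)\le0$ for all deviations $q$. The sum is affine in each of $P$ and $q$, and both range over compact convex sets of finite dimension. The minimax theorem gives a single $P\in\mathcal P$ with $\sum_i\Gamma_i(P,q_i)\le0$ for all $q$. Letting every player but $i$ obey shows that $\Gamma_i(P,q_i)\le0$ for each $i$ and each $q_i$. This $P$ yields the required NFCE. ∎
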